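\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\ZZ{\mathbb{Z}}
\def\II{\mathbb{I}}
\def\Acal{\mathcal A}
\def\Bcal{\mathcal B}
\def\Dcal{\mathcal D}
\def\Fcal{\mathcal F}
\def\Gcal{\mathcal G}
\def\Rcal{\mathcal R}
\def\KL{{\rm KL}}
\def\HS{{\rm HS}}
\def\Id{{\rm Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Optimal Detection of Local Dependence between Ergodic Images with Application to Colocalization Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Colocalization analysis asks whether two images are dependent on some unknown region. Its sharp theory assumes independent pixels, which real images do not have. We construct a single test that keeps its level in finite samples whenever one channel is stationary, and that runs in nearly linear time. For every ergodic pair of channels with mutual information rate $0<I<\infty$, it detects a region of $(1+\epsilon)I^{-1}\log n$ pixels in an image of $n$ pixels. It needs no knowledge of the law of either channel, of the form of the dependence, or of the location, size or shape of the region, and no mixing or moment condition is imposed. Under a mild mixing condition on one channel, a test that knows everything except the location is powerless at $(1-\epsilon)I^{-1}\log n$ pixels. The same test attains the sharp boundary for weak correlation on large regions of Gaussian images with unknown spectra.
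\end{abstract}

\newpage
\section{Introduction}
\label{sec:intro}

In dual-channel fluorescence microscopy, two kinds of molecules are imaged over the same field of view, and dependence between the two images is read as evidence that the molecules interact. The dependence is usually confined to a small region whose location is not known. A test for it must therefore search the image, and must account for that search when it reports significance.

\citet{WFPY} formulated this task as structured correlation detection and solved it for independent Gaussian pixels. In their model the intensities $(X_u,Y_u)$ at the $n$ pixels are independent bivariate normal vectors, with correlation $\rho$ on a region $R$ and correlation zero elsewhere. They showed that a size-corrected scan attains the optimal detection boundary
\begin{equation}
\label{eq:old}
|R|\log{1\over 1-\rho^2}=2\log{n\over |R|}.
\end{equation}

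The pixels of a micrograph, however, are far from independent. The optics blur them, and each channel has its own texture, bright spots and long range structure. Chance alignment of such features is a well known source of spurious colocalization. It is commonly addressed by scrambling blocks of pixels \citep{Costes} or by shifting one image on a torus. Neither device is exact, and the latter is liberal for smooth fields \citep{Mrkvicka}. What one would like is a test that is valid without a model for either channel, and a statement of how much power is lost by not having such a model. We show in this paper that, to first order, nothing is lost.

More specifically, let $X$ and $Y$ be observed on $\II=\{1,\ldots,m\}^d$, and write $n=m^d$. Our null hypothesis is
\begin{equation}
\label{eq:null}
H_0:\ X\mbox{ and }Y\mbox{ are independent, and }Y\mbox{ is part of a stationary field on }\ZZ^d.
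\end{equation}
Nothing is assumed about $X$. Under the alternative, the two channels follow an unknown stationary ergodic joint law $\lambda$ on an unknown region $R$, and share no appreciable further information. Denote by $I_\lambda$ the mutual information per pixel under $\lambda$. We construct a test that has level $\alpha$ under (\ref{eq:null}) for every $n$, and that is consistent, for every such $\lambda$ with $0<I_\lambda<\infty$, above the boundary
\begin{equation}
\label{eq:new}
|R|\,I_\lambda=\log{n\over |R|}.
\end{equation}
We also prove matching lower bounds for tests that know $\lambda$ and the shape of $R$. For independent Gaussian pixels $I_\lambda=-{1\over2}\log(1-\rho^2)$, so (\ref{eq:old}) is one instance of (\ref{eq:new}).

Sharp boundaries for structured signals have been studied extensively when the background is independent noise. See, e.g., \citet{DS}, \citet{ADH} and \citet{Walther}, and \citet{ACTW} for noise with an unknown distribution. For colocalization, \citet{WAEY} proposed a rank-based measure, and \citet{Lavancier} gave an asymptotic test of global independence between two random sets. \citet{BKM} localize mean shifts in dependent noise under moment conditions. The work closest to ours on validity is the shift test of \citet{Harris} for two time series, which needs only stationarity of one of them; see also \citet{YS}. The counting argument behind our Theorem \ref{th:level} extends that of Harris. The shift test calibrates a statistic supplied by the user, and leaves open which statistic, if any, is powerful against local dependence. Some restriction such as $I_\lambda>0$ is unavoidable, because no valid test is consistent against all ergodic alternatives \citep{Ryabko}. To our knowledge, no sharp boundary for local dependence was previously known for channels with unknown spatial dependence.

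Our method starts from the observation that scanning itself fails in this generality. A channel may contain patterns that are too rare to affect its entropy, yet common enough to coincide by chance with patterns in the other channel. Such a pattern gives itself away by also matching the other channel at the wrong locations. We therefore look for a window of $X$ whose only match in $Y$ is at its own position, and require that few windows match anywhere else. The analysis replaces tail bounds, which general ergodic fields do not obey, by a bound on the total information that the channels share. Several ingredients come from information theory. Matching by empirical mutual information goes back to \citet{Goppa}, and has been used for sequences by \citet{Aktulga} and for image registration by \citet{RV}. The use of entropy to exclude accidental matches is in the spirit of \citet{OW}.

Section \ref{sec:meth} introduces the test and establishes its validity. Section \ref{sec:ex} describes the regions and alternatives, with examples. Section \ref{sec:th} states the detection boundaries. The theorems are proved in Section \ref{sec:proof}, and the propositions and lemmas in the Appendix.

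\section{Structured Dependence Detection}
\label{sec:meth}

Throughout, $d$ is fixed, distances on $\ZZ^d$ are in the maximum norm, and logarithms are natural. We write $H$, $I(\cdot\,;\cdot)$ and $\KL$ for entropy, mutual information and Kullback--Leibler divergence.

Let $\lambda$ be the law of a jointly stationary pair of real-valued fields on $\ZZ^d$, with marginals $P$ and $Q$, and put $\PP_0=P\otimes Q$. For an integer $q\ge1$, let $x^q$ be $x$ rounded down to a multiple of $2^{-q}$ and clipped to $[-q,q]$. Let $\bar H$ denote entropy per pixel (see Lemma \ref{lem:entropy}). The mutual information rate of $\lambda$, in the sense of \citet{Pinsker}, is the increasing limit
$$
I_\lambda=\lim_{q\to\infty}I^q_\lambda,\qquad I^q_\lambda=\bar H(X^q)+\bar H(Y^q)-\bar H(X^q,Y^q).
$$

\subsection{Scan statistics}
Consider a statistic of the form
$$
T_n=\max_{u:\,u+V_n\subset\II}\varphi_n(X_{u+V_n},Y_{u+V_n}),
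$$
where $V_n$ is a cube and $\varphi_n$ is an arbitrary function. For instance, $\varphi_n$ may be the largest size-corrected likelihood ratio statistic over a library of subsets of $V_n$. The regions we wish to detect have about $\log n$ pixels, so a cube of $n^{1/4}$ pixels would seem ample. Nevertheless, no such statistic works for all ergodic images.

\begin{proposition}
\label{pr:scan}
For any sequence $(V_n,\varphi_n)$ with $|V_n|\le n^{1/4}$, there is an ergodic law $\lambda$ of binary images with $I_\lambda>0$ such that, along a subsequence of $n$, $T_n$ equals the maximum of $\varphi_n$ over binary patterns with $\PP_0$-probability tending to one.
\end{proposition}

Along this subsequence, any level $\alpha$ test that rejects for large $T_n$ has power at most $\alpha+o(1)$ against every binary alternative. This is so even if the critical value is computed from the true null distribution.

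\subsection{Matching statistics}
\label{sec:match}

A \emph{rule} consists of a grid of windows, a real-valued score $S$ and a threshold $t$. The windows are
$$
F_a=F+va\subset\II,\qquad a\in G=\{1,\ldots,M\}^d,
$$
where $F$ lies in a cube of side $v$, so that they are disjoint. Write $N=M^d$, $X_a=X_{F_a}$ and $Y_a=Y_{F_a}$. We say that $a$ \emph{matches} $b$, and write $a\sim b$, if $S(X_a,Y_b)\ge t$. We call $a$ a \emph{witness} if it matches $a$ and no other $b\in G$, and a \emph{stray} if it matches some $b\in G\setminus\{a\}$. Let
$$
D=\mbox{the number of witnesses},\qquad K=\mbox{the number of strays}.
$$
Put $e_i(a)=\min\{a_i,M+1-a_i\}$, so that $e(a)=\min_ie_i(a)$ measures the distance from $a$ to the edge of the grid. Finally, let $c_d=2(2d)^d$.

\begin{theorem}
\label{th:level}
Suppose that (\ref{eq:null}) holds. Then for any rule, any integer $r\ge0$ and any $w>0$,
\begin{equation}
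\label{eq:interior}
\PP\{\mbox{some witness has }e(a)>r,\ K+1\le w\}\le {w\over (r+1)^d}.
\end{equation}
Moreover, for any $0<\eta\le1$,
\begin{equation}
\label{eq:global}
\EE D\le c_d\qquad\mbox{and}\qquad \PP\{D\ge1,\ K+1\le\eta N\}\le(1+dc_d)\,\eta^{1/(d^2+1)}.
\end{equation}
\end{theorem}

By (\ref{eq:global}) and Markov's inequality, a valid p-value is
\begin{equation}
\label{eq:pvalue}
p=2\min\left\{{c_d\over D},\ (1+dc_d)\left({K+1\over N}\right)^{1/(d^2+1)}\right\}\quad\mbox{if }D\ge1,
\end{equation}
with $p=1$ if $D=0$. The constants in (\ref{eq:pvalue}) are very conservative, because the region is allowed to touch the edge of the image. If a margin of $r$ windows is excluded in advance, (\ref{eq:interior}) gives the much smaller p-value $(K+1)/(r+1)^d$.

We now specify the rules to be used. For $s$ a power of two, let $m'=\lfloor m/s\rfloor$ and divide the image into cells $C_z=sz+\{1,\ldots,s\}^d$, $z\in\{0,\ldots,m'-1\}^d$. A \emph{template} consists of an integer $k\ge1$, a nonempty set $Z\subset\{0,\ldots,k-1\}^d$ and an offset $o\in\{0,\ldots,2k-1\}^d$. Its windows are
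$$
F_a=\bigcup_{z\in Z}C_{z+o+k(a-{\bf 1})},\qquad M=\lfloor m'/k\rfloor-1.
$$
We combine these windows with two kinds of scores.

\emph{Information rules.} Such a rule is indexed by a template, integers $q,\ell\ge1$ and $j\in\ZZ$, and a rational $\tau>1$. Let $B=\{0,\ldots,\ell-1\}^d$. Let $\hat I(x;y)$ be the mutual information of the empirical distribution of the pairs $(x^q_{u+B},y^q_{u+B})$, taken over all $u$ with $u+B\subset F$. Define $\hat H(x)$ and $\hat H(x|y)$ from the same distribution. The rule uses
$$
s=2^{\lfloor d^{-1}\log_2\log n\rfloor+j},\qquad S(x,y)={|F|\over\ell^d}\,\hat I(x;y),\qquad t=\tau\log N.
$$

\emph{Covariance rules.} For a bounded function $\phi$ on $[-\pi,\pi]^d$, let $\hat\phi(u)=\int\phi(\omega)e^{iu\cdot\omega}$, where integrals over frequencies are with respect to the uniform probability measure. Let $T_F(\phi)$ be the matrix $(\hat\phi(u-u'))_{u,u'\in F}$. A covariance rule is indexed by a template, a trigonometric polynomial $\phi$ with all $\hat\phi(u)$ rational, and an integer $j\ge1$. With $\bar x$ and $\bar y$ the window means, it uses
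$$
s=2^{\lfloor\log_2m\rfloor-j},\qquad S(x,y)=(x-\bar x)^\top T_F(\phi)(y-\bar y),\qquad t=\sqrt{2|F|\log N}.
$$

For a given $n$ we skip a rule if $s<1$, if $M<2$, if its windows do not fit in the image, or if its score is undefined. The set of indices $\theta$ is countable. Fix positive weights $w_\theta$, not depending on $n$, with $\sum_\theta w_\theta\le1$. For covariance rules we take $w_\theta$ to be $j^{-2}$ times a function of the template and $\phi$. Our test is
$$
\Delta^\ast:\quad\mbox{reject }H_0\mbox{ if }p_\theta\le\alpha w_\theta\mbox{ for some }\theta.
$$
By Theorem \ref{th:level} and the union bound, $\Delta^\ast$ has level $\alpha$ under (\ref{eq:null}) for every $n$. Since $p_\theta\ge1/n$, only finitely many rules need to be evaluated.

A direct evaluation compares all $N^2$ pairs of windows. This can be avoided, because a window is ruled out as a witness once a second match is found, and because $K$ can be assessed by sampling.

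\begin{proposition}
\label{pr:fast}
There is a randomized test $\tilde\Delta^\ast$ that has level $\alpha$ under (\ref{eq:null}) for every $n$, and uses $O(n\,{\rm polylog}(n))$ arithmetic operations on every input. Theorems \ref{th:upper} and \ref{th:gauss}(i) below hold for $\tilde\Delta^\ast$ as well as for $\Delta^\ast$.
\end{proposition}

\section{Local Dependence on a Lattice}
\label{sec:ex}

\subsection{Regions}
We call a sequence of regions $R=R_n\subset\II$ \emph{regular} if $|R|\to\infty$, the diameter of $R$ is $O(|R|^{1/d})$, and
$$
\lim_{\delta\to0}\limsup_{n\to\infty}{1\over|R|}\left|\left\{u\in R:\dist(u,\ZZ^d\setminus R)\le\delta|R|^{1/d}\right\}\right|=0.
$$
Convex sets of bounded aspect ratio, such as polygons and ellipses, are regular. So are the dilations of any bounded set of positive volume whose boundary has volume zero. Such a set need not be convex or connected.

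Regular regions form a \emph{F\o lner sequence}, meaning that $|R\setminus(R+z)|=o(|R|)$ for each $z\in\ZZ^d$. So do the windows of a fixed template when $s\to\infty$. The following proposition shows that templates approximate all regular regions.

\begin{proposition}
\label{pr:geom}
Let $R$ be regular and $\gamma>0$. There is a $\delta>0$ for which the following hold.
\begin{itemize}
\item[(i)] Suppose that $n/|R|\to\infty$, $s\le\delta|R|^{1/d}$ and $s\asymp|R|^{1/d}$. Then every subsequence has a further subsequence along which one fixed template has a window $F_a\subset R$ with $|F_a|\ge(1-\gamma)|R|$.
\item[(ii)] Suppose that $s=o(|R|^{1/d})$. Then for the template with $k=1$ and $o=0$, the windows contained in $R$ cover $(1-o(1))|R|$ pixels.
\end{itemize}
In both cases $N\asymp n/|F|$.
\end{proposition}

\subsection{Ergodic images}
Let $\lambda$ be stationary and ergodic. We say that a sequence of laws of $(X_\II,Y_\II)$ is \emph{$\lambda$-colocalized on $R$} if
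\begin{itemize}
\item[(A1)] $X_\II$ and $Y_\II$ are distributed according to $P$ and $Q$, respectively;
\item[(A2)] $(X_R,Y_R)$ is distributed according to $\lambda$;
\item[(A3)] $I(X_\II;Y_\II)\le(1+o(1))|R|I_\lambda$.
\end{itemize}
By (A1), neither channel alone reveals the region. Condition (A3) expresses that the dependence is local: to first order, the region accounts for all the information that the images share. It does not ask for exact independence outside $R$, which would be unnatural when each channel is spatially dependent.

The basic example is obtained by drawing $(X_R,Y_R)$ from $\lambda$, and then completing each channel independently from its own conditional law. We denote the result by $\PP_R$. Say that $\lambda$ has \emph{finite redundancy} if
$$
\sup_F\ |F|^{-1}\KL\left(\lambda_F\,\big\|\,(P_{\{0\}}\otimes Q_{\{0\}})^{\otimes F}\right)<\infty,
$$
where $F$ ranges over finite sets and subscripts denote marginals. This holds for every law with finitely many gray levels, and hence for every model of digital images. It also holds for independent pixels with finite mutual information, and for Gaussian fields whose spectral density matrix has eigenvalues bounded away from zero. Under finite redundancy,
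$$
{d\PP_R\over d\PP_0}=L_R:={d\lambda_R\over d(P_R\otimes Q_R)}(X_R,Y_R),
$$
so that $I(X_\II;Y_\II)=I(X_R;Y_R)$. By Lemma \ref{lem:redundancy}, $\PP_R$ then satisfies (A1)--(A3) for every regular $R$.

A second example models image formation. Let $(\xi_u,\xi'_u)$, $u\in\ZZ^d$, be independent pairs with fixed marginal laws. Their coordinates have a common joint law on a regular region $R'$ and are independent elsewhere. Let
$$
X_u=\Phi(\xi_{u+V},\varepsilon_u),\qquad Y_u=\Psi(\xi'_{u+V},\varepsilon'_u),
$$
where $V\ni0$ is finite, $\varepsilon$ and $\varepsilon'$ are independent iid noise fields, and $\Phi,\Psi$ take finitely many values. This allows blur, shot noise, saturation and digitization. Let $\lambda$ be the law obtained when $R'=\ZZ^d$. Put $R=\{u:u+V\subset R'\}$ and $O=\{u\in\II:(u+V)\cap R'=\emptyset\}$. Then $(X_R,Y_R)$, $X_O$ and $Y_O$ are independent, and the remaining pixels have entropy $o(|R|)$. Hence (A1)--(A3) hold.

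\subsection{Gaussian images}
To study weak dependence on large regions we must let the joint law vary with $n$. Let $P$ and $Q$ be stationary Gaussian laws with arbitrary means, and with spectral densities $f$ and $g$ that are bounded away from zero and infinity. Let $\lambda_n$ be the Gaussian joint law with cross-spectral density $\rho h$, where $|h|^2\le fg$ and $0<\rho=\rho_n\to0$. Assume that $J=\int|h|^2/(fg)>0$. No smoothness is required of $f$, $g$ or $h$. The information rate is given by the classical formula
$$
I_n=-{1\over2}\int\log\left(1-{\rho^2|h|^2\over fg}\right)=(1+o(1)){\rho^2J\over2}.
$$
As alternatives we allow any jointly Gaussian $(X_\II,Y_\II)$ with marginals $P$ and $Q$ whose cross-covariance matrix $\Gamma$ satisfies
\begin{equation}
\label{eq:cross}
\|\Gamma-\rho T_R(h)\|_\HS^2=o(\rho^2|R|).
\end{equation}
Here $T_R(h)$ is padded with zeros, and $\|\cdot\|_\HS$ is the Hilbert--Schmidt norm.

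By Lemma \ref{lem:toeplitz}, condition (\ref{eq:cross}) holds for $\PP_R$, for which
$$
\Gamma=\rho\,\Cov(X_\II,X_R)\,T_R(f)^{-1}T_R(h)T_R(g)^{-1}\,\Cov(Y_R,Y_\II).
$$
It also holds when the model of \citet{WFPY}, with unit variances, is blurred with bounded transfer functions $\psi_1,\psi_2$ and observed in white noise of variances $\sigma_1^2,\sigma_2^2>0$. In that case $f=|\psi_1|^2+\sigma_1^2$, $g=|\psi_2|^2+\sigma_2^2$ and $h=\psi_1\bar\psi_2$.

\section{Optimality}
\label{sec:th}

Our main result is that one test reaches the boundary (\ref{eq:new}) for all ergodic images. For fixed $\lambda$, the critical size is of order $\log n$, so that $\log(n/|R|)$ may be replaced by $\log n$.

\begin{theorem}
\label{th:upper}
Let $\lambda$ be any stationary ergodic law with $0<I_\lambda<\infty$, and suppose that the images are $\lambda$-colocalized on a regular region $R$. If
$$
|R|I_\lambda\ge(1+\epsilon)\log n
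$$
for some $\epsilon>0$, then $\Delta^\ast$ rejects $H_0$ with probability tending to one.
\end{theorem}

The dependence need not be visible in any correlation. For example, let $X$ consist of independent fair bits and let $Y_u=X_u+X_{u+z}$ modulo 2, for a fixed $z\ne0$. Each pixel of $X$ is then independent of each pixel of $Y$, yet $I_\lambda=\log2$.

We next show that the constant cannot be improved, even if $\lambda$ and the shape of $R$ are known. Let $C$ be a cube of side $k$. Denote by $\beta(k,r)$ the total variation distance between the joint law of $Y_C$ and $(Y_u:\dist(u,C)>r)$ and the product of their laws. Consider the condition
\begin{equation}
\label{eq:mix}
\lim_{k\to\infty}\beta\big(k,e^{\delta k^d}\big)=0\qquad\mbox{for every }\delta>0.
\end{equation}
It concerns one channel only, and asks for approximate independence only at distances exponential in the volume of the cube. Any bound $\beta(k,r)=O(k^{c}r^{-c'})$ with $c'>0$ implies it.

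\begin{theorem}
\label{th:lower}
Let $\lambda$ be ergodic, with finite redundancy and $I_\lambda>0$. Let $R$ be regular with
$$
|R|I_\lambda\le(1-\epsilon)\log n
$$
for some $\epsilon>0$, and let $\Rcal$ be the set of its translates in $\II$. Let $\Delta$ be any sequence of tests, possibly depending on $\lambda$ and $\Rcal$.
\begin{itemize}
\item[(i)] If $\PP_0(\Delta=1)\le n^{-\delta}$ for some $\delta>0$, then $\min_{R'\in\Rcal}\PP_{R'}(\Delta=1)\to0$.
\item[(ii)] If (\ref{eq:mix}) holds, then $\min_{R'\in\Rcal}\PP_{R'}(\Delta=1)\le\PP_0(\Delta=1)+o(1)$.
\end{itemize}
\end{theorem}

Part (i) needs no mixing, but some condition is necessary in part (ii). To see this, we borrow the rotation process used by \citet{Ryabko}. Let $d=1$ and let $\vartheta$ be uniform on $[0,1]$. Let $X_u=Y_u$ record an independent fair bit, together with whether the fractional part of $\vartheta+u\sqrt2$ exceeds $1/2$. Agreement on any growing interval forces the phases of the two channels to differ by $o(1)$, whereas they are independent under $\PP_0$. The phases can be estimated consistently, so every growing interval is detectable.

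Finally, the same test is sharp for weak correlation, where the size correction in (\ref{eq:new}) matters.

\begin{theorem}
\label{th:gauss}
Consider the Gaussian images of Section \ref{sec:ex}, a regular region $R$, and $\epsilon>0$.
\begin{itemize}
\item[(i)] If (\ref{eq:cross}) holds, $|R|I_n\to\infty$ and $|R|I_n\ge(1+\epsilon)\log(n/|R|)$, then $\Delta^\ast$ rejects $H_0$ with probability tending to one.
\item[(ii)] If $n/|R|\to\infty$ and $|R|I_n\le(1-\epsilon)\log(n/|R|)$, then every sequence of tests satisfies $\min_{R'\in\Rcal}\PP_{R'}(\Delta=1)\le\PP_0(\Delta=1)+o(1)$, where $\Rcal$ is the set of translates of $R$ in $\II$.
\end{itemize}
\end{theorem}

These results describe three regimes.
\begin{itemize}
\item For dependence of fixed strength and arbitrary form, the smallest detectable region has $(1+o(1))I_\lambda^{-1}\log n$ pixels.
\item For Gaussian images with $\log n\ll|R|\ll n$, the boundary is $\rho^2J|R|=2\log(n/|R|)$. Relative to (\ref{eq:old}), blur and noise multiply the effective size of the region by
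$$
J=\int{|\psi_1|^2\over|\psi_1|^2+\sigma_1^2}\cdot{|\psi_2|^2\over|\psi_2|^2+\sigma_2^2},
$$
and not knowing them has no further cost to first order.
\item For Gaussian images with $|R|\asymp n$, it suffices that $\rho^2|R|\to\infty$. This is also necessary, since $\KL(\PP_R\|\PP_0)\asymp\rho^2|R|$.
\end{itemize}

While the level of $\Delta^\ast$ is guaranteed for every $n$, our statements on power are asymptotic, and we make no claim about power at practical image sizes. For independent Gaussian pixels, \citet{WFPY} also allow $\epsilon$ to vanish slowly and $\rho$ to tend to one. We do not treat those refinements.

\section{Proofs of Main Results}
\label{sec:proof}

We write $\prec$ for the lexicographic order and $Y_{\prec a}=(Y_b:b\in G,\,b\prec a)$, and define $Y_{\succ a}$ similarly. We shall use a standard consequence of the data processing inequality: for probability measures $\mu,\nu$ and an event $E$,
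\begin{equation}
\label{eq:fano}
\mu(E)\le{\KL(\mu\|\nu)+\log2\over\log(1/\nu(E))}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:level}]
Condition on $X$, and extend $Y$ to a stationary field. Then $a\sim b$ is defined for all $a\in G$ and $b\in\ZZ^d$. For $u\in\ZZ^d$ and $a,b\in G$, write $a\sim_ub$ if $a\sim b+u$. By stationarity, each relation $\sim_u$ has the same law as $\sim$ on $G\times G$. We bound the probability of an event by counting how many of its shifted versions can occur together.

We first prove (\ref{eq:interior}). For $u\in\{0,\ldots,r\}^d$, let $E_u$ be the event in (\ref{eq:interior}) for the relation $\sim_u$. On $E_u$, let $a(u)$ be a corresponding witness with $e(a(u))>r$. Suppose that $E_u$ and $E_{u'}$ both occur, with $u\ne u'$. Then $a(u')+u'-u\in G$ and
$$
a(u')\sim_ua(u')+u'-u.
$$
Thus $a(u')$ is a stray for $\sim_u$, and in particular $a(u')\ne a(u)$. If $l\ge1$ of the events occur, each of the corresponding relations therefore has at least $l-1$ strays. Hence $l\le w$. Taking expectations gives (\ref{eq:interior}).

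Next, fix $a\in G$ and let $\deg(a)=|\{b\in G:a\sim b\}|$. We claim that for all integers $j\ge1$,
\begin{equation}
\label{eq:degree}
\PP\{a\sim a,\ \deg(a)\le j\}\le(2j-1)\kappa(a),\qquad\kappa(a)={2\over M}\prod_{i=1}^de_i(a)^{-1+1/d}.
\end{equation}
Let $i_0$ minimize $e_i(a)$. Let $U\subset\ZZ^d$ be a box with $\lfloor M/2\rfloor+1$ points in direction $i_0$ and $e_i(a)$ points in each other direction $i$. Then $|U|\ge1/\kappa(a)$. For $u,u'\in U$, at least one of $a\pm(u'-u)$ lies in $G$. Indeed, both signs are possible in the directions $i\ne i_0$, and $\max\{a_{i_0}-1,M-a_{i_0}\}\ge\lfloor M/2\rfloor$.

Suppose that the event in (\ref{eq:degree}) occurs for $\sim_u$ at exactly $l$ points $u\in U$. Among these points, draw an arrow from $u$ to $u'\ne u$ if $a+u'-u\in G$. Such an arrow implies $a\sim_ua+u'-u$, so at most $j-1$ arrows leave each point. Every pair carries an arrow. Hence $l(l-1)/2\le l(j-1)$, which gives $l\le2j-1$. Taking expectations proves (\ref{eq:degree}).

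Each value of $e_i$ is taken by at most two values of $a_i$, and $\sum_{e=1}^re^{-1+1/d}\le dr^{1/d}$. Therefore
\begin{equation}
\label{eq:kappa}
\sum_{a\in G}\kappa(a)\le c_d,\qquad\sum_{a:\,e(a)\le r}\kappa(a)\le dc_d(r/M)^{1/d}.
\end{equation}
Taking $j=1$ in (\ref{eq:degree}) gives $\EE D\le c_d$. Together with (\ref{eq:interior}), it also gives
$$
\PP\{D\ge1,\ K+1\le\eta N\}\le{\eta M^d\over(r+1)^d}+dc_d(r/M)^{1/d}.
$$
The choice $r=\lfloor M\eta^{d/(d^2+1)}\rfloor$ yields (\ref{eq:global}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:upper}]
We may assume that $\epsilon\le1$ is rational. Suppose that, for some $\zeta>0$, the power is at most $1-3\zeta$ along a subsequence. We shall find one fixed rule that contradicts this along a further subsequence.

\medskip\noindent\emph{Choice of the rule.}
Passing to a subsequence, we are in one of two cases.
\begin{itemize}
\item[(I)] $|R|I_\lambda\le C_1\log n$ for a constant $C_1$.
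\item[(II)] $|R|/\log n\to\infty$. In this case fix the scale index $j$ and a constant $C_1$ so that $2\log n\le s^dI_\lambda\le C_1\log n$ for all large $n$.
\end{itemize}
Let $\gamma=\min\{\epsilon/16,\ \zeta\epsilon/(25C_1)\}$. In case (I) we have $|R|\asymp\log n$, so Proposition \ref{pr:geom}(i) applies for a suitable fixed $j$. We let $\Acal$ consist of the index of the window that it provides. In case (II) we use Proposition \ref{pr:geom}(ii) and let $\Acal=\{a:F_a\subset R\}$, so that $|\Acal|\to\infty$. In both cases $j$ and the template are fixed, $|F|\asymp\log n$, $\log N=(1+o(1))\log n$, and
\begin{equation}
\label{eq:sizes}
|\Acal||F|\ge(1-\gamma)|R|,\qquad(1-\gamma)(1+\epsilon)\log n\le|F|I_\lambda\le C_1\log n.
\end{equation}

Fix $q$ with $I_\lambda^q\ge(1-\gamma)I_\lambda$. Then $|F|I_\lambda^q\ge(1+3\epsilon/4)\log N$. For the rest of the proof, $X$ and $Y$ stand for $X^q$ and $Y^q$. By data processing, the bound in (A3) still holds. Let $\gamma'=\epsilon I_\lambda/(11C_1)$, so that $\gamma'|F|\le(\epsilon/10)\log N$ for large $n$. By Lemma \ref{lem:entropy}, we can fix $\ell$ such that, under $\lambda$,
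$$
\ell^{-d}H(X_B)<\bar H(X)+\gamma',\qquad\ell^{-d}I(X_B;Y_B)>I_\lambda^q-\gamma'.
$$
Finally take $\tau=1+\epsilon/2$. This specifies an information rule whose weight does not depend on $n$.

\medskip\noindent\emph{Windows in $R$ match their own position.}
Let $a\in\Acal$. By (A2) and the mean ergodic theorem, $\hat I(X_a;Y_a)$ converges in probability to the value of $I(X_B;Y_B)$ under $\lambda$. Since $|F|(I^q_\lambda-\gamma')\ge\tau\log N$, we obtain
\begin{equation}
\label{eq:self}
\PP\{a\sim a\}\to1,\qquad\mbox{uniformly in }a\in\Acal.
\end{equation}

\medskip\noindent\emph{A match elsewhere requires information.}
Define the set of typical patterns
$$
\Gcal=\left\{x:\ \hat H(x)\le\ell^d(\bar H(X)+\gamma'),\quad P(X_F=x)\le e^{-|F|(\bar H(X)-\gamma')}\right\}.
$$
By (A1), the ergodic theorem and (\ref{eq:SM}), $\PP\{X_a\in\Gcal\}\to1$ uniformly in $a\in G$. If $x\in\Gcal$ and $S(x,y)\ge\tau\log N$, then
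$$
\ell^{-d}\hat H(x|y)\le\bar H(X)+\gamma'-\tau|F|^{-1}\log N.
$$
Lemma \ref{lem:types} bounds the number of such $x$, and the definition of $\Gcal$ bounds the probability of each. For large $n$ and for \emph{every} pattern $y$, we get
\begin{equation}
\label{eq:everyy}
\PP\{X_a\in\Gcal,\ S(X_a,y)\ge\tau\log N\}\le N^{-\tau}e^{2\gamma'|F|+o(|F|)}\le N^{-1-\epsilon/4}.
\end{equation}

Let $E_a^-$ be the event that $X_a\in\Gcal$ and $a\sim b$ for some $b\prec a$. If $X_a$ and $Y_{\prec a}$ were independent, (\ref{eq:everyy}) would bound its probability by $N^{-\epsilon/4}$. Hence, by (\ref{eq:fano}),
$$
\PP(E_a^-)\le{I(X_a;Y_{\prec a})+\log2\over(\epsilon/4)\log N}.
$$
Put $\Lambda_a=I(X_a;Y_\II\,|\,Y_a)=I(X_a;Y_\II)-I(X_a;Y_a)$. By the chain rule and Lemma \ref{lem:entropy},
$$
I(X_a;Y_{\prec a})\le I(Y_a;Y_{\prec a})+I(X_a;Y_{\prec a}\,|\,Y_a)\le o(|F|)+\Lambda_a.
$$
The same argument applies to the windows $b\succ a$. We treat the two sides separately because Lemma \ref{lem:entropy} does not control what they jointly reveal about $Y_a$. It follows that, uniformly in $a\in G$,
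\begin{equation}
\label{eq:stray}
\PP\{a\mbox{ is a stray}\}\le o(1)+{8\Lambda_a\over\epsilon\log N}.
\end{equation}

\medskip\noindent\emph{The total information is limited.}
For $\Bcal\subset G$, write $X_\Bcal=(X_a)_{a\in\Bcal}$. Subadditivity of conditional entropy, Lemma \ref{lem:entropy} and (A3) give
\begin{align}
\sum_{a\in\Bcal}I(X_a;Y_\II)&\le\Big\{\sum_{a\in\Bcal}H(X_a)-H(X_\Bcal)\Big\}+I(X_\Bcal;Y_\II)\notag\\
&\le|\Bcal|\,o(|F|)+(1+o(1))|R|I_\lambda.\label{eq:budget}
\end{align}
For $a\in\Acal$, (A2) and Lemma \ref{lem:entropy} give $I(X_a;Y_a)=|F|(I_\lambda^q+o(1))$. Take $\Bcal=\Acal$ in (\ref{eq:budget}) and use (\ref{eq:sizes}). For large $n$,
$$
{1\over|\Acal|}\sum_{a\in\Acal}\Lambda_a\le|F|I_\lambda\left\{{1\over1-\gamma}-(1-\gamma)+o(1)\right\}\le3\gamma C_1\log n.
$$
By (\ref{eq:self}) and (\ref{eq:stray}), the expected fraction of $a\in\Acal$ that are not witnesses is at most $24\gamma C_1/\epsilon+o(1)\le\zeta$. Markov's inequality then yields
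\begin{equation}
\label{eq:manyD}
\PP\{D\ge|\Acal|/2\}\ge1-2\zeta.
\end{equation}

In case (II), the event in (\ref{eq:manyD}) implies $p\le4c_d/|\Acal|\to0$. In case (I), it implies $D\ge1$. Taking $\Bcal=G$ in (\ref{eq:budget}) then shows that $N^{-1}\sum_{a\in G}\Lambda_a=o(\log N)$. By (\ref{eq:stray}), $\EE K=o(N)$, so the second term in (\ref{eq:pvalue}) tends to zero in probability. In both cases the rule rejects with probability at least $1-2\zeta-o(1)$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
Let $k=O(|R|^{1/d})$ be the side of the smallest cube containing $R$. Place $N\asymp n/v^d$ translates $R_a$, $a\in G$, on a grid of spacing $v\ge k$ to be chosen below. Write $L_a=L_{R_a}$, $\PP_a=\PP_{R_a}$, $X_a=X_{R_a}$ and $Y_a=Y_{R_a}$. The mixture $\bar\PP=N^{-1}\sum_a\PP_a$ has density $\bar L=N^{-1}\sum_aL_a$ with respect to $\PP_0$. It suffices to bound $\bar\PP(\Delta=1)$.

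For (i), take $v=k$, so that $\log N\ge|R|I_\lambda$ for large $n$. Let $W_a^-=N^{-1}\sum_{b\prec a}L_b$ and $W_a^+=N^{-1}\sum_{b\succ a}L_b$. Then
$$
\log\bar L\le\log(1+L_a/N)+\log(1+W_a^-)+\log(1+W_a^+).
$$
By Lemma \ref{lem:redundancy},
$$
\EE_a\log(1+L_a/N)\le\log2+\EE_a\big|\log L_a-|R|I_\lambda\big|=o(|R|).
$$
The variable $W_a^-$ is a function of $(X_{\prec a},Y_{\prec a})$. The law of this pair under $\PP_0$ is the product of its marginals under $\PP_a$. The variational formula for $\KL$ therefore gives
$$
\EE_a\log(1+W_a^-)\le I(X_{\prec a};Y_{\prec a})+\log\EE_0(1+W_a^-)\le I(Y_a;Y_{\prec a})+\log2,
$$
with the information computed under $\PP_a$. The last step holds because $X$ and $Y$ are conditionally independent given $Y_a$ under $\PP_a$. The right hand side is $o(|R|)$ by Lemma \ref{lem:redundancy}, and the same bound holds for $W_a^+$. Averaging over $a$, we get $\KL(\bar\PP\|\PP_0)=o(\log n)$. Part (i) now follows from (\ref{eq:fano}).

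For (ii), it suffices to show that $\EE_0|\bar L-1|\to0$. We use truncation, as in the soft covering argument of \citet{HV}. Take $v=\lceil n^{\epsilon/(4d)}\rceil$, so that $N\asymp n^{1-\epsilon/4}$. Since $k\to\infty$ and $k^d=O(\log n)$, condition (\ref{eq:mix}) implies $\beta_n:=\beta(k,v-k)\to0$.

Let $\Fcal_a$ be generated by $X$ and $Y_{\prec a}$. Write $L_a=L(X_a,Y_a)$, choosing a version for which $\int L(x,y)P_R(dx)=1$ for every $y$. Under $\PP_0$,
$$
\EE_0(L_a|\Fcal_a)-1=\int L(X_a,y)\,\{Q_R(dy|Y_{\prec a})-Q_R(dy)\}.
$$
Bound the integral using the total variation of the signed measure, and integrate first over $X_a$, which is independent of $Y$. This gives $\EE_0|\EE_0(L_a|\Fcal_a)-1|\le2\beta_n$.

Now let $\tilde L_a=L_a{\bf 1}\{L_a\le n^{1-\epsilon/2}\}$. The variables $\tilde L_a-\EE_0(\tilde L_a|\Fcal_a)$ are martingale differences with variances at most $n^{1-\epsilon/2}$. Also, $\EE_0(L_a-\tilde L_a)=\lambda\{L_R>n^{1-\epsilon/2}\}$. Hence
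$$
\EE_0|\bar L-1|\le\left({n^{1-\epsilon/2}\over N}\right)^{1/2}+2\lambda\{L_R>n^{1-\epsilon/2}\}+2\beta_n.
$$
All three terms tend to zero, the second by Lemma \ref{lem:redundancy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gauss} (Consistency of $\Delta^\ast$)]
Assume that $\epsilon\le1$. Covariance scores are unaffected by the means, so we take these to be zero. It suffices to show that every subsequence has a further subsequence along which the power tends to one. We may thus assume that $|R|I_n/\log(en/|R|)$ either is bounded or tends to infinity.

In the first case $n/|R|\to\infty$, because $|R|I_n\to\infty$. Apply Proposition \ref{pr:geom}(i) with $\gamma=\epsilon/8$, and let $\Acal$ consist of the index of the window that it provides.

In the second case, let $s$ be the smallest power of two with $s^dI_n\ge2\log(n/s^d)$. Then $s\to\infty$ because $I_n\to0$. Also $s=o(|R|^{1/d})$, because the inequality eventually holds for any sequence of sides of order $|R|^{1/d}$. By minimality, $s^dI_n=O(\log(n/s^d))$. Apply Proposition \ref{pr:geom}(ii), and let $\Acal=\{a:F_a\subset R\}$.

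In both cases the template is fixed, $s\to\infty$, $N\to\infty$, $|\Acal||F|\asymp|R|$, and
\begin{equation}
\label{eq:gsizes}
(1+\epsilon/2)\log N\le|F|I_n=O(\log N).
\end{equation}
By approximating $\{(1+\epsilon/4)J\}^{-1/2}h/(fg)$ in $L^2$, we can fix a trigonometric polynomial $\phi$ with rational coefficients such that
\begin{equation}
\label{eq:filter}
\sigma^2:=\int|\phi|^2fg<1,\qquad\mu:=\int\bar\phi h>\left({J\over1+\epsilon/2}\right)^{1/2}.
\end{equation}
The resulting covariance rule has $j=O(\log N)$, so its weight is at least of order $(\log N)^{-2}$. It is therefore enough to show that $p\le N^{-c}$ with probability tending to one, for some $c>0$.

Choose $\delta_n\to0$ so slowly that the left hand side of (\ref{eq:cross}) is $o(\delta_n\rho^2|R|)$. Call $a\in G$ \emph{clean} if the rows of $\Gamma-\rho T_R(h)$ indexed by $F_a$ have total squared norm at most $\delta_n\rho^2|F|$. All but $o(|\Acal|)$ indices are clean. Let $\Gamma_{ab}=\Cov(X_a,Y_b)$. By Lemma \ref{lem:toeplitz}, uniformly over clean $a$,
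\begin{equation}
\label{eq:blocks}
\|\Gamma_{ab}\|_\HS^2=o(\rho^2|F|)\ \mbox{ if }b\ne a,\qquad\|\Gamma_{aa}-\rho T_F(h)\|_\HS^2=o(\rho^2|F|)\ \mbox{ if }a\in\Acal.
\end{equation}

Write $S_{ab}=S(X_a,Y_b)=X_a^\top WY_b$. The matrix $W$ has bounded norm and differs from $T_F(\phi)$ by a matrix of rank at most two. We have
$$
\EE S_{ab}=\tr(W^\top\Gamma_{ab}),\qquad\Var S_{ab}=\tr\{W^\top T_F(f)WT_F(g)\}+\tr\{(W\Gamma_{ab}^\top)^2\}.
$$
For the pairs in (\ref{eq:blocks}), the last trace is $O(\rho^2|F|)$. Hence $\Var S_{ab}=(\sigma^2+o(1))|F|$ by Lemma \ref{lem:toeplitz}.

Recall that $t=(2|F|\log N)^{1/2}$. For a clean $a\in\Acal$, we have $\EE S_{aa}=(\mu+o(1))\rho|F|$. By (\ref{eq:gsizes}) and (\ref{eq:filter}), $\liminf\EE S_{aa}/t>1$. Chebyshev's inequality then gives $\PP\{a\sim a\}\to1$.

For a clean $a$ and $b\ne a$, we have $|\EE S_{ab}|=o(\rho|F|)=o(t)$. The quadratic form $S_{ab}$ is distributed as $\sum_i\nu_i\xi_i^2$, where the $\xi_i$ are independent standard normal variables and the $\nu_i$ are uniformly bounded. Thus, as $x\to0$,
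$$
\log\EE e^{x(S_{ab}-\EE S_{ab})}=\sum_i\left\{-x\nu_i-{1\over2}\log(1-2x\nu_i)\right\}=(1+O(x)){x^2\over2}\Var S_{ab}.
$$
Taking $x=t/(\sigma^2|F|)=O(\rho)$ in the Chernoff bound gives $\PP\{a\sim b\}\le N^{-(1+o(1))/\sigma^2}$. Since $\sigma^2<1$, there is a $c_0\in(0,1/2)$ such that each clean $a$ is a stray with probability at most $N^{-c_0}$.

By Markov's inequality, with probability tending to one,
\begin{equation}
\label{eq:gDK}
D\ge|\Acal|/2\qquad\mbox{and}\qquad K\le|\Acal|+N^{1-c_0/2}.
\end{equation}
If $|\Acal|\ge N^{1/2}$, the first term in (\ref{eq:pvalue}) is then polynomially small in $N$. Otherwise the second term is.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gauss} (Lower bound)]
Take $N\asymp n/|R|$ disjoint translates of $R$, and keep the notation of the proof of Theorem \ref{th:lower}. After centering, let
$$
\xi_a=\big(T_R(f)^{-1/2}X_a,\ T_R(g)^{-1/2}Y_a\big).
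$$
This vector is standard normal under $\PP_0$. Under $\PP_a$ its covariance is $\Id+A$, where
$$
A=\begin{bmatrix}0&U\\U^\top&0\end{bmatrix},\qquad U=\rho\,T_R(f)^{-1/2}T_R(h)T_R(g)^{-1/2}.
$$
Here $\|A\|\le\rho$ because $|h|^2\le fg$, and $\|U\|_\HS^2=(1+o(1))\rho^2J|R|$ by Lemma \ref{lem:toeplitz}. Under $\PP_a$, $\log L_a$ has mean $-{1\over2}\log\det(\Id-U^\top U)=(1+o(1))|R|I_n$ and variance $\|U\|_\HS^2=O(\log N)$. By Chebyshev's inequality, $\tilde L_a=L_a{\bf 1}\{L_a\le N^{1-\epsilon/2}\}$ satisfies $\EE_0\tilde L_a\to1$.

Let $C_{ab}=\EE_0\xi_a\xi_b^\top$. Then $\|C_{ab}\|\le1$, and $\sum_b\|C_{ab}\|_\HS^2=O(|R|)$ by Parseval's identity. The conditional law of $\xi_b$ given $\xi_a$ is the same under $\PP_a$ and $\PP_0$. So under $\PP_a$ the covariance of $\xi_b$ is $\Id+C_{ab}^\top AC_{ab}$. A Gaussian integral gives, once $\rho^2\le1/2$,
$$
\EE_0L_aL_b=\EE_aL_b=\det(\Id-AC_{ab}^\top AC_{ab})^{-1/2}\le\exp(\rho^2\|C_{ab}\|_\HS^2).
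$$
The inequality follows by expanding the log determinant, since $AC_{ab}^\top AC_{ab}$ has operator norm at most $\rho^2$ and trace norm at most $\rho^2\|C_{ab}\|_\HS^2$.

For each $a$, the exponents $\rho^2\|C_{ab}\|_\HS^2$ sum to $O(\log N)$. They are therefore at most $1/\log N$ for all but $O((\log N)^2)$ indices $b$. For the exceptional indices we use $\EE_0\tilde L_a\tilde L_b\le N^{1-\epsilon/2}$. Hence
$$
\EE_0\Big(N^{-1}\sum_a\tilde L_a\Big)^2\le e^{1/\log N}+O\big(N^{-\epsilon/2}(\log N)^2\big)\to1.
$$
Since $\EE_0\tilde L_a\to1$, it follows that $\EE_0|\bar L-1|\to0$, which proves the claim.
\end{proof}

\section*{Appendix -- Auxiliary Results and Proofs}

We use the Shannon--McMillan theorem in the form proved by \citet{Kieffer}. If $U$ is a stationary ergodic field on $\ZZ^d$ with finitely many values, and $\pi_F$ is the probability mass function of $U_F$, then along any F\o lner sequence
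\begin{equation}
\label{eq:SM}
-|F|^{-1}\log\pi_F(U_F)\to\bar H(U)\qquad\mbox{in }L^1.
\end{equation}
We also use the fact that the divergence and the mutual information of real random vectors are the increasing limits of those of their quantizations \citep{Pinsker}. The four lemmas below are versions of standard facts, proved in the form that we need.

\begin{lemma}
\label{lem:entropy}
Let $U$ be a stationary field with finitely many values, and let $\bar H(U)$ be the conditional entropy of its value at the origin given its values at all $u\prec0$. Then $H(U_F)\ge|F|\bar H(U)$ for every finite $F$, and $H(U_F)/|F|\to\bar H(U)$ along F\o lner sequences. For any grid of windows, both $I(U_a;U_{\prec a})$ and $I(U_a;U_{\succ a})$ are at most $H(U_F)-|F|\bar H(U)$.
\end{lemma}

\begin{proof}
By the chain rule, $H(U_F)=\sum_{u\in F}H(U_u\,|\,U_{u'}:u'\in F,\,u'\prec u)$. Each term is at least $\bar H(U)$. By martingale convergence, it tends to $\bar H(U)$ as $\dist(u,F^c)\to\infty$. This proves the first two claims, and shows that the reversed order gives the same value of $\bar H(U)$.

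The field $U'_b=U_{F+vb}$, $b\in\ZZ^d$, is stationary. Its windows are disjoint, so the first two claims give $\bar H(U')\ge|F|\bar H(U)$. The last claim follows because $H(U_a|U_{\prec a})$ and $H(U_a|U_{\succ a})$ are at least $\bar H(U')$.
\end{proof}

\begin{lemma}
\label{lem:types}
Fix $q$ and $\ell$, and let $F$ run through a F\o lner sequence. Uniformly in $y$ and in the real number $z$, there are at most $e^{|F|z+o(|F|)}$ quantized patterns $x$ on $F$ with $\hat H(x|y)\le\ell^dz$.
\end{lemma}

\begin{proof}
We use the method of types \citep{CK}, and may assume $z\ge0$. Divide the positions $u$ with $u+B\subset F$ into their $\ell^d$ residue classes modulo $\ell$. The blocks in one class are disjoint, number at most $|F|/\ell^d$, and cover all but $o(|F|)$ pixels of $F$.

The overall empirical distribution is a mixture of those of the classes, and conditional entropy is concave. So if $\hat H(x|y)\le\ell^dz$, some class has empirical conditional entropy at most $\ell^dz$. The number of choices for this class and for its empirical distribution is polynomial in $|F|$. Given these and $y$, the blocks of $x$ in the class lie in a conditional type class, which has at most $\exp\{(|F|/\ell^d)\ell^dz\}$ elements. The remaining pixels can be filled in $e^{o(|F|)}$ ways.
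\end{proof}

\begin{lemma}
\label{lem:redundancy}
Let $\lambda$ be ergodic with finite redundancy. Along any F\o lner sequence,
$$
I(X_F;Y_F)=|F|(I_\lambda+o(1)),\qquad\EE_\lambda\big|\log L_F-|F|I_\lambda\big|=o(|F|).
$$
Moreover, $I(Y_a;Y_{\prec a})$ and $I(Y_a;Y_{\succ a})$ are $o(|F|)$, uniformly over $a$ and over grids of translates of $F$.
\end{lemma}

\begin{proof}
Let $U$ be one of $X$, $Y$ and $(X,Y)$. Let $\Dcal_F(U)$ be the divergence of the law of $U_F$ from the product of the laws of its real coordinates. By Lemma \ref{lem:entropy}, $\Dcal_F(U^q)/|F|$ converges along F\o lner sequences to its supremum over $F$, which we call $d_q(U)$. Since $\Dcal_F(U^q)$ increases to $\Dcal_F(U)$ with $q$, it follows that $\Dcal_F(U)/|F|$ converges to $d(U)=\lim_qd_q(U)$. This limit is finite by assumption. The identity
$$
I(X_F;Y_F)=\Dcal_F(X,Y)-\Dcal_F(X)-\Dcal_F(Y)
$$
holds with and without quantization, and the first claim follows.

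Let $L_F^q$ be the analogue of $L_F$ for the quantized fields. By (\ref{eq:SM}), $|F|^{-1}\log L_F^q\to I_\lambda^q$ in $L^1(\lambda)$. The variable $V=\log(L_F/L_F^q)$ satisfies $\EE_\lambda e^{-V}\le1$. Hence
$$
\EE_\lambda|V|\le\EE_\lambda V+2=|F|(I_\lambda-I_\lambda^q+o(1)).
$$
Letting $q\to\infty$ proves the second claim.

Finally, by Lemma \ref{lem:entropy},
$$
I(Y_a^q;Y^q_{\prec a})\le H(Y_F^q)-|F|\bar H(Y^q)=|F|d_q(Y)-\Dcal_F(Y^q).
$$
As $q\to\infty$, the right hand side tends to $|F|d(Y)-\Dcal_F(Y)=o(|F|)$. The same holds for $Y_{\succ a}$.
\end{proof}

\begin{lemma}
\label{lem:toeplitz}
Let $F$ run through a F\o lner sequence, and let $\phi,\phi_1,\ldots,\phi_l$ be bounded. Then $\|T_F(\phi)\|\le\|\phi\|_\infty$, and
$$
\sum_{u\in F,\,u'\notin F}|\hat\phi(u-u')|^2=o(|F|),\qquad\Big\|\prod_iT_F(\phi_i)-T_F\Big(\prod_i\phi_i\Big)\Big\|_\HS^2=o(|F|).
$$
Consequently $\tr\prod_iT_F(\phi_i)=|F|(\int\prod_i\phi_i+o(1))$. If $f$ is bounded away from zero and infinity, a factor $T_F(1/f)$ in these products may be replaced by $T_F(f)^{-1}$.
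\end{lemma}

\begin{proof}
The matrix $T_F(\phi)$ is the restriction to $F$ of a convolution operator $T(\phi)$ of norm $\|\phi\|_\infty$. The sum in the statement equals $\sum_z|\hat\phi(z)|^2|F\setminus(F+z)|$, which is $o(|F|)$ by dominated convergence. Next,
$$
T_F(\phi_1\phi_2)-T_F(\phi_1)T_F(\phi_2)={\bf 1}_FT(\phi_1){\bf 1}_{F^c}T(\phi_2){\bf 1}_F,
$$
so the claim on products follows by induction. The claim on traces follows from the Cauchy--Schwarz inequality. For the last claim, write $T_F(f)^{-1}-T_F(1/f)=T_F(f)^{-1}\{\Id-T_F(f)T_F(1/f)\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:scan}]
Choose $n_1<n_2<\cdots$ with $\sum_in_i^{-1/12}\le0.01$, and let $(x_i,y_i)$ maximize $\varphi_{n_i}$ over pairs of binary patterns. Start with both channels equal to the same field $\xi$ of independent fair bits. For each $i$ and $u\in\ZZ^d$, with probability $n_i^{-1/3}$, stamp the pattern $x_i$ on $u+V_{n_i}$ in the first channel. Do the same with $y_i$ in the second channel, making all choices independently. Where stamps overlap, the one with the larger $i$ prevails, and ties are broken by the lexicographic order of $u$.

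The expected number of stamps covering a given pixel of one channel is at most $0.01$, so the construction is well defined. Its law $\lambda$ is a shift-equivariant image of an iid field, and is therefore ergodic. Each channel differs from $\xi$ at a given pixel with probability at most $0.01$. With $H_2$ the binary entropy function,
$$
I(X_F;Y_F)\ge H(\xi_F)-H(\xi_F|X_F)-H(\xi_F|Y_F)\ge|F|\{\log2-2H_2(0.01)\},
$$
and so $I_\lambda>0$.

Now let $n=n_i$ and work under $\PP_0$. The image contains at least $2^{-d}n^{3/4}$ disjoint translates of $V_n$. Each independently receives the $i$th stamp in both channels with probability $n^{-2/3}$. With probability tending to one, some translate does. The conditional probability that the first such translate meets another stamp of index at least $i$ is at most $2^{d+1}\sum_{l\ge i}n_l^{-1/12}$, which tends to zero. If it meets none, then $T_n=\varphi_n(x_i,y_i)$.
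\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:fast}]
Keep only the rules with $w_\theta\ge(\log n)^{-3}$ for which $\ell^d$, or the number of nonzero coefficients of $\phi$, is at most $\log n$. There are at most $(\log n)^3$ such rules. For each, put $\alpha'=\alpha w_\theta/4$, and define $\eta$ by $(1+dc_d)(2\eta)^{1/(d^2+1)}=\alpha'$. Then proceed as follows.
\begin{enumerate}
\item For each $a$ with $a\sim a$, compare $X_a$ with the other windows of $Y$ in uniformly random order, until a match is found or the windows are exhausted. If the total number of these comparisons exceeds $2c_dN\log(eN)/\alpha'$, stop and reject. Otherwise $D$ is now known.
\item Reject if $D\ge c_d/\alpha'$.
\item If $D\ge1$ and $N\ge1/\eta$, sample $\lceil\eta^{-1}\log(1/\alpha')\rceil$ indices uniformly from $G$ with replacement. Reject if none of them is a stray.
\end{enumerate}
Each comparison costs $O(|F|\,{\rm polylog}(n))$ operations. Since $N|F|\le n$, and $1/\alpha'$ and $1/\eta$ are at most polylogarithmic in $n$, the bound on the running time follows.

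Given the data, the expected number of comparisons for $a$ in step 1 is at most ${\bf 1}\{a\sim a\}N/\deg(a)$. Under $H_0$, summation by parts and (\ref{eq:degree}) give
$$
\EE{{\bf 1}\{a\sim a\}\over\deg(a)}\le\kappa(a)\left\{\sum_{j=1}^{N-1}{2j-1\over j(j+1)}+{2N-1\over N}\right\}\le2\kappa(a)\log(eN).
$$
By (\ref{eq:kappa}) and Markov's inequality, steps 1 and 2 each reject with probability at most $\alpha'$. The probability that step 3 rejects while $K\le\eta N$ is at most $\alpha'$, by (\ref{eq:global}). The probability that it rejects while $K>\eta N$ is at most $\alpha'$, by the choice of the sample size. Summing over the rules shows that the level is at most $\alpha$.

The rules used in the proofs of Theorems \ref{th:upper} and \ref{th:gauss} are kept for large $n$. In the first proof, $\alpha'$ and $\eta$ are fixed. With probability at least $1-2\zeta-o(1)$, either $D\ge|\Acal|/2\to\infty$, or $D\ge1$ and $K=o(N)$. In the second proof, $1/\alpha'$ and $1/\eta$ are at most polylogarithmic in $N$, and (\ref{eq:gDK}) holds with probability tending to one. On these events, if step 1 has not already rejected, step 2 or step 3 rejects with probability tending to one. Both proofs therefore apply to $\tilde\Delta^\ast$.
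\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:geom}]
A pixel of $R$ at distance more than $2s$ from $\ZZ^d\setminus R$ lies in a cell $C_z\subset R$ with all $z_i\le m'-2$. By regularity, this proves (ii). It also shows that, for small enough $\delta$, the cells contained in $R$ cover at least $(1-\gamma)|R|$ pixels in case (i).

In that case the diameter of $R$ is $O(s)$ and $m'\to\infty$. The indices of these cells therefore lie in a cube $z+\{0,\ldots,k-1\}^d\subset\{0,\ldots,m'-1\}^d$, with $k$ not depending on $n$. Since $k\le m'-kM<2k$, we can write $z=o+k(a-{\bf 1})$ with $a\in G$ and $0\le o_i\le m'-kM$. The union of the cells is then the window $F_a$ of a template whose windows all fit in the image. There are finitely many templates with this $k$, so one of them recurs along a subsequence. Finally, for a fixed template, $|F|\asymp s^d$ and $N\asymp(m/s)^d$.
\end{proof}

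\end{document}
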